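\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{notat}[thm]{Notation}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}

\title{Higher weights of the Cayley plane and of spinor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest number of rational points on a linear section of the Cayley plane $E_6/P_1\subset\PP^{26}$, in every codimension and over every finite field. Equivalently, we compute all $27$ higher weights of the associated code. The maximum is always attained by a union of Schubert varieties. We prove that unions of Schubert varieties are also extremal for all spinor varieties and their Schubert subvarieties. The proofs rest on a criterion which ensures that passing to an initial subspace does not decrease the number of rational points.
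\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP(V)$ be a variety over $\F_q$ whose rational points span $V$. Denote by $m_k(X)$ the largest number of rational points of $X$ that lie in a $k$-dimensional subspace of $V$. The numbers
$$d_r(X)=|X(\F_q)|-m_{\dim V-r}(X)$$
are the higher weights, or generalized Hamming weights, of the linear code defined by $X$ (see \cite{We}, \cite{TV}). They are known in full for few varieties.

Homogeneous varieties are a natural test case. The higher weights of quadrics were computed by Nogin \cite{No1} and Wan \cite{Wa}. For Grassmannians, an initial and a final range of weights were found in \cite{No2}, \cite{GL} and \cite{HJR}. Hansen, Johnsen and Ranestad \cite{HJR} introduced Schubert unions into the subject, and conjectured that they compute all higher weights of Grassmannians (see also \cite{GJPP}). The same question can be asked for every minuscule homogeneous variety. Apart from Grassmannians and even-dimensional quadrics, the minuscule varieties of the simple groups are the spinor varieties, the Cayley plane and the Freudenthal variety.

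In this paper we answer the question for the spinor varieties and for the Cayley plane. For the Cayley plane we obtain, for every $q$,
$$d_r=\sum_{i=1}^r q^{16-a_i}\qquad(1\le r\le 27),$$
where $a_1,\ldots,a_{27}$ is the sequence
\begin{equation}\label{seq}
\begin{gathered}
0,1,2,3,4,5,4,6,7,8,5,6,7,8,9,10,11,\\
8,9,10,12,11,12,13,14,15,16.
\end{gathered}
\end{equation}
We know of no earlier determination of this hierarchy. Our method does not settle the case of the Freudenthal variety.

Over an algebraically closed field, every subspace degenerates to a Borel-fixed one, and the dimension of the section cannot drop in the limit. Over a finite field this is not enough, since rational points may collide. We show that no points are lost for a grading of $V$ with two steps, nor for a grading with three steps whose last piece lies in the subspace. Spinor varieties have enough gradings of the first kind. The Cayley plane has none, and there we degenerate from points of the section itself. Two obstacles remain, both caused by non-split quadratic forms, and we treat them separately.

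The compression of sets of weights that we use is the shifting operation of Erd\H{o}s, Ko and Rado \cite{EKR}. The idea of realizing it as a degeneration is due to others, see Knutson \cite{Kn} and Woodroofe \cite{Wo}. A two-step degeneration is a linear analogue of the geometric vertex decomposition of \cite{KMY}.

In Section~\ref{crit} we prove the criterion (Lemma~\ref{main}). In Section~\ref{quad} we illustrate it on split quadrics, where the answer is known. Sections~\ref{spin} and~\ref{cayley} treat the spinor varieties and the Cayley plane. The appendix contains the finite computation that leads to (\ref{seq}).

\section{Initial subspaces and rational points}\label{crit}

Let $\F=\F_q$. Let $G$ be a split, simply connected, simply laced semisimple group over $\F$, with a split maximal torus contained in a Borel subgroup $B$. We normalize the scalar product so that $(\alpha,\alpha)=2$ for every root $\alpha$, and we write $x_\alpha(t)$ for the root elements. We refer to \cite{St} for the basic facts on these groups.

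\begin{notat}
Let $V$ be a minuscule representation of $G$, with highest weight $\lambda$ and set of weights $\Omega$. It has a basis $\{v_\mu\mid\mu\in\Omega\}$ of weight vectors, and $(\mu,\alpha)\in\{0,\pm1\}$ for all $\mu$ and $\alpha$. We have $x_\alpha(t)=1+te_\alpha$, where $e_\alpha v_\mu=\pm v_{\mu+\alpha}$ if $(\mu,\alpha)=-1$, and $e_\alpha v_\mu=0$ otherwise.

Let $X\subset\PP(V)$ be the orbit of $[v_\lambda]$, and let $C=\F\cdot G(\F)v_\lambda$ be the set of rational points of the cone over $X$. For a subspace $W\subseteq V$ we set
$$N(W)=|C\cap W|=1+(q-1)\,|X(\F)\cap\PP(W)|.$$
We call $W$ {\bf optimal} if it maximizes $N$ among the subspaces of its dimension.
\end{notat}

\begin{defn}
For $S\subseteq\Omega$, the span $V_S$ of $\{v_\mu\mid\mu\in S\}$ is a {\bf coordinate subspace}. The set $S$ is an {\bf order ideal} if $\mu+\alpha\in S$ whenever $\mu\in S$, $\alpha$ is a simple root, and $\mu+\alpha\in\Omega$.
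\end{defn}

An order ideal has the same closure property for all positive roots. Indeed, if $(\mu,\beta+\gamma)=-1$, then $\mu+\beta$ or $\mu+\gamma$ is a weight, and we may use induction on the height. Hence $V_S$ is $B$-stable, and $X\cap\PP(V_S)$ is the union of the Schubert cells $B[v_\mu]$ with $\mu\in S$. It is called a {\bf Schubert union}, and it has
$$p(S)=\sum_{\mu\in S}q^{\ell(\mu)}$$
rational points, where $\ell(\mu)$ is the height of $\lambda-\mu$.

\begin{defn}
A vector $\xi$ in the real span of the roots defines a grading of $V$, by
$$\deg v_\mu=(\mu,\xi)-\min_{\nu\in\Omega}(\nu,\xi).$$
The {\bf initial component} of a nonzero vector is its nonzero component of least degree. The {\bf initial subspace} $\ini_\xi W$ is spanned by the initial components of the vectors of $W$. We say that $\xi$ is {\bf minuscule} if $(\alpha,\xi)\in\{0,\pm1\}$ for all roots $\alpha$. In this case the degrees are integers, and we write $V=V_0\oplus V_1\oplus\cdots$.
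\end{defn}

We have $\dim\ini_\xi W=\dim W$. A weight vector in $W$ also belongs to $\ini_\xi W$. If $W$ is graded by $\xi'$, then so is $\ini_\xi W$.

Let $U_\xi$ be the group generated by the $x_\beta(t)$ with $(\beta,\xi)>0$. Let $L_\xi$ be the group generated by the rational points of the torus and by the $x_\beta(t)$ with $(\beta,\xi)=0$. By the Bruhat decomposition, every nonzero element of $C$ has the form
\begin{equation}\label{bruhat}
c\,u\,g\,v_\mu\qquad\text{with } c\in\F^*,\ u\in U_\xi,\ g\in L_\xi,\ \mu\in\Omega.
\end{equation}
Its initial component is $c\,g\,v_\mu$. Thus initial components of elements of $C$ lie in $C$, and $L_\xi$ moves each homogeneous element of $C$ to a weight vector.

\begin{lemma}\label{fibre}
Let $\xi$ be minuscule and let $a\in C\cap V_0$ be nonzero. Let $T_a\subseteq V_1$ be the span of the vectors $e_\beta a$ with $(\beta,\xi)=1$. Then projection to $V_1$ is a bijection from the set of elements of $C$ with initial component $a$ onto $T_a$.
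\end{lemma}

\begin{proof}
By (\ref{bruhat}), the set in question is $U_\xi a$. The group $U_\xi$ is abelian, and the degree one component of $\prod_\beta x_\beta(t_\beta)a$ is $\sum_\beta t_\beta e_\beta a$. This proves surjectivity. For injectivity we may act by $L_\xi$ and assume that $a=v_\mu$. The factors with $\mu+\beta\notin\Omega$ fix $a$ and can be omitted. The remaining $t_\beta$ can be read off from the degree one component.
\end{proof}

We can now state the criterion.

\begin{lemma}\label{main}
Let $\xi$ be minuscule and let $W$ be a subspace which contains $V_{\ge2}$. Then
$$N(W)\le N(\ini_\xi W).$$
Moreover, if $\ini_\xi W=W_0\oplus W_1\oplus V_{\ge2}$, then
\begin{equation}\label{count}
N(\ini_\xi W)=N(W_1\oplus V_{\ge2})+\sum_{0\ne a\in C\cap W_0}|W_1\cap T_a|.
\end{equation}
\end{lemma}

\begin{proof}
Both $W$ and $\ini_\xi W$ meet $V_{\ge1}$ in $W_1\oplus V_{\ge2}$. Any other element of $C\cap W$ has an initial component $a\in C\cap W_0$. Fix such an $a$. A vector $a+b+c$, with $b\in V_1$ and $c\in V_{\ge2}$, lies in $W$ if and only if $b$ lies in a certain coset of $W_1$. By Lemma~\ref{fibre}, the contribution of $a$ to $N(W)$ is the number of elements of $T_a$ in this coset. This is either $0$ or $|W_1\cap T_a|$. For $\ini_\xi W$ the coset is $W_1$ itself, so the second value occurs.
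\end{proof}

\begin{defn}
Let $\alpha$ be a simple root. An {\bf $\alpha$-pair} is a subset $\{\mu,\mu+\alpha\}$ of $\Omega$. Distinct $\alpha$-pairs are disjoint. The {\bf compression} $S^\alpha$ of $S\subseteq\Omega$ is obtained by replacing $\mu$ with $\mu+\alpha$ for each $\alpha$-pair that meets $S$ in $\mu$ alone.
\end{defn}

A compression that changes $S$ decreases $\sum_{\mu\in S}\ell(\mu)$. Hence repeated compression ends at an order ideal.

\begin{lemma}\label{compress}
Let $\alpha$ be a simple root and let $\xi$ be minuscule with $(\alpha,\xi)=-1$. If $V_S$ contains $V_{\ge2}+e_\alpha V_{\ge2}$, then $N(V_S)\le N(V_{S^\alpha})$.
\end{lemma}

\begin{proof}
The subspace $W=x_\alpha(1)V_S$ contains $V_{\ge2}$, and $N(W)=N(V_S)$. It is obtained from $V_S$ by replacing $v_\mu$ with $v_\mu\pm v_{\mu+\alpha}$ for each $\alpha$-pair that meets $S$ in $\mu$ alone. Since $\deg v_{\mu+\alpha}<\deg v_\mu$, we have $\ini_\xi W=V_{S^\alpha}$. Now apply Lemma~\ref{main}.
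\end{proof}

\section{A first example: split quadrics}\label{quad}

The result of this section is contained in \cite{No1} and \cite{Wa}. We include a proof because it shows how to deal with anisotropic subspaces, and because we use part of it in Section~\ref{cayley}.

We first recall the number of zeros of a quadratic form $Q$ on $\F^k$ (see \cite[Chapter~6]{LN}). Let $R$ be the radical of its polar form. Suppose that $Q$ vanishes on $R$ and that $\dim\F^k/R=2h$ is even. Then $Q$ has
\begin{equation}\label{zeros}
q^{k-1}\pm(q-1)q^{k-h-1}
\end{equation}
zeros. The sign is $+$ if the form induced on $\F^k/R$ is split. Otherwise it is $-$, and we call $Q$ {\bf elliptic}. In all other cases $Q$ has $q^{k-1}$ zeros. In particular, an anisotropic space has dimension at most two.

Let $G$ have type $D_n$, $n\ge3$, and let $\Omega=\{\pm\eps_1,\ldots,\pm\eps_n\}$. We write $v_{\pm i}$ for the weight vectors. The set $C$ is the zero set of $\sum_i y_iy_{-i}$, where the $y_{\pm i}$ are the coordinates.

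\begin{thm}\label{quadthm}
For the split quadric $X\subset\PP^{2n-1}$ we have $m_k(X)=\max p(S)$, where $S$ ranges over the order ideals with $k$ elements.
\end{thm}

\begin{proof}
Choose an optimal $W$ of dimension $k$ which is graded by $\eps_i$ for all $i\in I$, with $I$ as large as possible. Let $E$ be the span of the $v_{\pm j}$ with $j\notin I$. Then $W$ is the orthogonal sum of a coordinate subspace and of $D=W\cap E$.

Suppose that $D$ contains a nonzero singular vector. Let $\eta$ be a general linear combination of the $\eps_i$ with $i\in I$. After acting by $L_\eta$, we may assume that this vector is $v_{\pm j}$ with $j\notin I$. For $\xi=\pm\eps_j$ we have $V_{\ge2}=\F v_{\pm j}$, so Lemma~\ref{main} allows us to enlarge $I$. Hence $D$ is anisotropic.

It follows that $\dim D\le\frac12\dim E$. We may therefore replace $D$ with a totally singular coordinate subspace of $E$ of the same dimension. This does not decrease $N$, because a sum of products $y_iy_{-i}$ takes the value $0$ at least as often as any other value.

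So some $V_S$ is optimal. If $S$ contains exactly $h$ pairs $\{\eps_i,-\eps_i\}$, then $N(V_S)$ is given by (\ref{zeros}) with the sign $+$. This is largest for the least possible value $h=\max\{0,k-n\}$, which is attained by an order ideal.
\end{proof}

\section{Spinor varieties}\label{spin}

In this section we prove the analogue for spinor varieties of the conjecture in \cite{HJR}. The argument applies at the same time to all of their Schubert unions.

Let $G$ have type $D_n$ and let $V$ be a half-spin representation. The weights are the vectors $\frac12(\pm1,\ldots,\pm1)$ with an even number of minus signs. The set $C$ consists of the pure spinors and zero, and $X$ parametrizes one family of maximal singular subspaces of a split quadratic space of dimension $2n$. The weights correspond to the partitions into distinct parts of size at most $n-1$. Under this correspondence $\ell$ is the sum of the parts, and order ideals are the families closed under taking smaller diagrams (see \cite{Pr}).

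\begin{thm}\label{spinthm}
Let $X$ be a spinor variety, let $J\subseteq\Omega$ be an order ideal, and let $k\le|J|$. The largest number of rational points of $X$ in a $k$-dimensional subspace of $V_J$ is
$$\max\{p(S)\mid S\subseteq J\text{ is an order ideal with $k$ elements}\}.$$
In particular, Schubert unions compute all higher weights of $X$ and of its Schubert subvarieties.
\end{thm}

\begin{proof}
Each $\xi=\pm\eps_i$ is minuscule and takes only two values on $\Omega$. Thus $V_{\ge2}=0$, and the containment hypotheses of Lemmas~\ref{main} and~\ref{compress} hold automatically.

Let $W\subseteq V_J$ have dimension $k$. Take initial subspaces with respect to $\eps_1,\ldots,\eps_n$ in turn. The result is graded by every $\eps_i$, so it equals $V_S$ for some $S\subseteq J$. By Lemma~\ref{main}, $N(W)\le N(V_S)$.

For each simple root $\alpha$, one of the vectors $\xi=\pm\eps_i$ satisfies $(\alpha,\xi)=-1$. By Lemma~\ref{compress}, no compression decreases $N$. Since $J$ is an order ideal, compressions of subsets of $J$ remain in $J$. Repeated compression therefore leads to an order ideal $S'\subseteq J$ with $k$ elements and $N(W)\le N(V_{S'})$.
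\end{proof}

\begin{rmks}
\begin{enumerate}
\item The proof uses only that the minuscule vectors with $V_{\ge2}=0$ span the space of roots. So it applies equally to Segre products of spinor varieties and Grassmannians. For a single Grassmannian, the statement is the one conjectured in \cite{HJR}.
\item The theorem reduces the higher weights to a maximization over order ideals. We do not solve this in closed form for general $n$.
\end{enumerate}
\end{rmks}

\section{The Cayley plane}\label{cayley}

Let $G$ have type $E_6$ and let $\dim V=27$. Then $X$ is the Cayley plane, of dimension $16$. The subspaces of $V$ were studied by Aschbacher \cite{As}, and the two-dimensional ones were classified over finite fields by Cohen and Cooperstein \cite{CC}. We do not need a classification of subspaces. We use two standard descriptions of $V$, both valid in every characteristic (see \cite{As}).

\begin{notat}[Restriction to $D_5$]\label{d5}
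Every $\mu\in\Omega$ is a minuscule vector. The grading that it defines has pieces of dimension $10$, $16$ and $1$, and $V_2=\F v_\mu$.

Fix $\mu_0\in\Omega$, put $v_0=v_{\mu_0}$, and let $V=V_0\oplus V_1\oplus\F v_0$ be the grading by $\mu_0$. The roots orthogonal to $\mu_0$ form a system of type $D_5$, with standard basis $\eps_1,\ldots,\eps_5$. The space $V_0$ is its vector representation, with weight vectors $v_{\pm i}$, and $V_1$ is a half-spin representation. By (\ref{bruhat}), $C\cap V_0$ is the cone of singular vectors and $C\cap V_1$ is the cone of pure spinors.

If $b\in C\cap V_1$ is nonzero, then $U_{\mu_0}b=b+\F v_0$. So for every subspace $W_1\subseteq V_1$,
\begin{equation}\label{cone}
N(W_1\oplus\F v_0)=q\,N(W_1).
\end{equation}
For $a=v_1$, the space $T_a$ is one of the two graded pieces of $V_1$ with respect to $\eps_1$. It is a half-spin representation of $D_4$, so $C\cap T_a$ is the zero set of one quadratic form. By transitivity, this holds for every nonzero $a\in C\cap V_0$.
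\end{notat}

\begin{notat}[Restriction to $A_1\times A_5$]\label{a5}
Let $\alpha$ be a root and let $M=\F^6$, with basis $f_1,\ldots,f_6$. There is an identification
$$V=M\oplus M\oplus{\textstyle\bigwedge^2}M^*$$
in which the weight vectors are the coordinate vectors and $e_\alpha(a,c,b)=(c,0,0)$. The invariant cubic is $\operatorname{Pf}(b)\pm b(a,c)$, and $C$ is the zero set of its partial derivatives. Thus $(a,c,b)\in C$ if and only if
\begin{equation}\label{eqs}
b(a,\cdot)=b(c,\cdot)=0\quad\text{and}\quad b^{(2)}=\omega(a,c,\cdot,\cdot,\cdot,\cdot).
\end{equation}
Here $\omega$ is a fixed volume form, and $b^{(2)}\in\bigwedge^4M^*$ is the vector of $4\times4$ pfaffians of $b$. In particular $M\oplus0\oplus0\subseteq C$, so $X$ contains a $\PP^5$.
\end{notat}

We first reduce to coordinate subspaces, and then show that compression is harmless.

\begin{prop}\label{coord}
For $1\le k\le27$, some coordinate subspace of dimension $k$ is optimal.
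\end{prop}

\begin{proof}
We use Notation~\ref{d5}. Let $I\subseteq\{1,\ldots,5\}$. Call $(W,I)$ {\em admissible} if $W$ is optimal of dimension $k$ and the following hold:
\begin{itemize}
\item $W$ contains $v_0$ and is graded by $\mu_0$;
\item for each $i\in I$, $W$ contains $v_i$ or $v_{-i}$ and is graded by $\eps_i$.
\end{itemize}
An optimal subspace contains a nonzero element of $C$, which we may move to $\F v_0$. By Lemma~\ref{main}, its initial subspace with respect to $\mu_0$ gives an admissible pair with $I=\emptyset$.

Choose an admissible pair with $|I|$ maximal, and write $W=W_0\oplus W_1\oplus\F v_0$. Let $E\subseteq V_0$ be the span of the $v_{\pm j}$ with $j\notin I$, and let $D=W\cap E$. Then $W_0$ is the orthogonal sum of $D$ and a coordinate subspace. Let $\eta$ be a general linear combination of $\mu_0$ and the $\eps_i$ with $i\in I$. The spaces $E$, $\F v_0$ and $\F v_{\pm i}$, $i\in I$, are graded pieces for $\eta$. Hence $L_\eta$ preserves admissibility.

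We claim that $D$ is anisotropic. Otherwise, after acting by $L_\eta$, we may assume that $D$ contains a weight vector $v_\nu=v_{\pm j}$ with $j\notin I$. By Lemma~\ref{main}, $\ini_\nu W$ is optimal. It is graded by $\nu$ and $\mu_0$, hence by $\eps_j$. So $(\ini_\nu W,I\cup\{j\})$ is admissible, against maximality. Notice that the claim holds for every admissible pair with second entry $I$.

{\em Case 1: $D=0$.} Then $W_0$ is a coordinate subspace. Let $j\notin I$ and $W_1'=\ini_{\eps_j}W_1$. Lemma~\ref{main} for the group of type $D_5$ gives $N(W_1)\le N(W_1')$. Every $a\in W_0$ is homogeneous with respect to $\eps_j$, so $T_a$ is graded by $\eps_j$ whenever it is defined. Therefore
$$\ini_{\eps_j}(W_1\cap T_a)\subseteq W_1'\cap T_a.$$
By (\ref{count}) and (\ref{cone}), replacing $W_1$ with $W_1'$ does not decrease $N$. Doing this for all $j\notin I$, we reach an optimal coordinate subspace.

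{\em Case 2: $D\ne0$ and $W_1=0$.} By (\ref{count}), $N(W)=q-1+N(W_0)$. As in the proof of Theorem~\ref{quadthm}, we may replace $D$ with a totally singular coordinate subspace of $E$ without decreasing $N(W_0)$. The result is an optimal coordinate subspace.

{\em Case 3: $D\ne0$ and $W_1\ne0$.} We show that this case does not occur.

Suppose first that $W_1$ contains a nonzero element of $C$. Its initial component with respect to $\eta$ also lies in $C\cap W_1$. After acting by $L_\eta$, we may assume that $W_1$ contains a weight vector $v_\nu$. By Lemma~\ref{main}, $(\ini_\nu W,I)$ is admissible. Since $(\nu,\eps_j)=\pm\frac12$ for all $j$, the grading by $\nu$ splits $E$ into two totally singular subspaces. So $E\cap\ini_\nu W=\ini_\nu D$ contains a nonzero singular vector, which contradicts the claim.

Hence $C\cap W_1=\{0\}$. If $|I|\ge2$, then every $\eta$-homogeneous vector of $V_1$ lies in a half-spin representation of $D_3=A_3$. The group $SL_4(\F)$ is transitive on the nonzero vectors of this representation, so they all lie in $C$. Since $W_1$ is nonzero and graded by $\eta$, we conclude that $|I|\le1$.

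If $I=\emptyset$, then $W_0=D$, and $[v_0]$ is the only rational point of $X$ in $\PP(W)$. As $k\ge2$ and $X$ contains a line, $W$ is not optimal.

Let $|I|=1$. Put $d=\dim D$ and $m=\min\{2,\dim W_1\}$, so that $d,m\in\{1,2\}$ and $k\ge d+m+2$. The space $W_0$ lies in the sum of $D$ and a hyperbolic plane, so it has at most $1+q^d$ singular lines. Each $W_1\cap T_a$ is anisotropic for the quadratic form that defines $C\cap T_a$, so it has dimension at most $m$. By (\ref{count}), the number of rational points of $X$ in $\PP(W)$ is at most
$$1+q^m+q^{d+m}.$$
Since $d+m+1\le5$, the variety $X$ contains a $\PP^{d+m+1}$, which has more points. Again $W$ is not optimal.
\end{proof}

\begin{prop}\label{e6comp}
For every $S\subseteq\Omega$ and every simple root $\alpha$, we have $N(V_S)\le N(V_{S^\alpha})$.
\end{prop}

\begin{proof}
If $S$ contains an $\alpha$-pair $\{\mu,\mu+\alpha\}$, apply Lemma~\ref{compress} with $\xi=\mu$. Assume that it contains none. In Notation~\ref{a5} we then have
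$$V_S=A\oplus A'\oplus W',\qquad V_{S^\alpha}=(A+A')\oplus0\oplus W',$$
where $A,A'\subseteq M$ and $W'\subseteq\bigwedge^2M^*$ are coordinate subspaces and $A\cap A'=0$. For $a,c\in M$, let $n(a,c)$ be the number of $b\in W'$ with $(a,c,b)\in C$. We must show that
$$\sum_{(a,c)\in A\times A'}n(a,c)\le\sum_{(a,c)\in A\times A'}n(a+c,0).$$
By (\ref{eqs}), the terms with $a=0$ or $c=0$ agree. So it suffices to prove, for nonzero $a\in A$ and $c\in A'$, that
\begin{equation}\label{scal}
\sum_{t\in\F^*}n(ta,c)\le\sum_{t\in\F^*}n(ta+c,0).
\end{equation}

Let $\overline M=M/\langle a,c\rangle$, a space of dimension four. The pfaffian is a split nondegenerate quadratic form $Q$ on the six-dimensional space $H=\bigwedge^2\overline M^{\,*}$. Let $Y=W'\cap H$, and let $z$ be the number of zeros of $Q$ on $Y$. By (\ref{eqs}), the left side of (\ref{scal}) equals $|Y|-z$, and each term on the right is at least $z$. Thus it is enough to show that $z\ge|Y|/q$. By Section~\ref{quad}, this holds unless $Q|_Y$ is elliptic.

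Suppose that $Q|_Y$ is elliptic. Identify $H$ with $\bigwedge^2\overline M$ by means of the polar form. Since $W'$ is a coordinate subspace, $Y^\perp$ is spanned by vectors of the form $\bar f_i\wedge\bar f_j$, and these are singular. The radical $R=Y\cap Y^\perp$ is totally singular, and the split space $R^\perp/R$ is the orthogonal sum of $Y/R$ and $Y^\perp/R$. Hence $Y^\perp/R$ is also nondegenerate and non-split, of even dimension.

Being spanned by singular vectors, $Y^\perp/R$ is not an anisotropic plane. Since $\dim Y/R\ge2$, it follows that $R=0$ and that $Y^\perp$ has dimension four and Witt index one. In such a space, no two independent singular vectors are orthogonal. Choose a basis of $Y^\perp$ consisting of four vectors $\bar f_i\wedge\bar f_j$. There are only six indices, so two of the four pairs $\{i,j\}$ meet. The corresponding basis vectors have zero wedge product, so they are orthogonal. This is a contradiction.
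\end{proof}

\begin{thm}\label{e6thm}
Let $X\subset\PP^{26}$ be the Cayley plane over any finite field $\F_q$, and let $a_1,\ldots,a_{27}$ be as in (\ref{seq}). For every $k$, the number $m_k(X)$ is attained by a Schubert union, and
$$m_k(X)=\sum_{i=1}^kq^{a_i},\qquad d_r(X)=\sum_{i=1}^rq^{16-a_i}.$$
\end{thm}

\begin{proof}
By Proposition~\ref{coord}, some $V_S$ with $|S|=k$ is optimal. By Proposition~\ref{e6comp}, we may compress $S$ until it is an order ideal. Hence $m_k(X)$ is the maximum of $p(S)$ over the order ideals with $k$ elements. This maximum is computed in Lemma~\ref{table}. The formula for $d_r$ follows, because $a_{28-i}=16-a_i$.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item For the Freudenthal variety $E_7/P_7\subset\PP^{55}$, the only nontrivial minuscule gradings have pieces of dimension $1,27,27,1$. Lemma~\ref{main} then requires $W$ to contain a subspace of dimension $28$ of a special kind, rather than a point of $X$. We do not know whether Schubert unions compute all higher weights in this case.
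\item The conclusion does not extend to all homogeneous varieties. A smooth quadric in $\PP^4$ has a hyperplane section with $(q+1)^2$ points, while its Schubert divisor has only $q^2+q+1$.
\end{enumerate}
\end{rmks}

\appendix

\section{Schubert unions in the Cayley plane}

The poset $\Omega$ for $E_6$ is well known (see \cite{Pr}). We label its elements by their value of $\ell$. There is a single element for each $\ell\le3$ and each $\ell\ge13$. There are two elements $A_\ell,B_\ell$ for $4\le\ell\le12$, and a third element $C_8$ for $\ell=8$. Both $A_4$ and $B_4$ cover the element with $\ell=3$, and the element with $\ell=13$ covers $A_{12}$ and $B_{12}$. The covering relations in between are:
$$\begin{array}{llll}
A_5>A_4 & B_5>A_4,B_4 & A_6>A_5,B_5 & B_6>B_5\\
A_7>A_6,B_6 & B_7>B_6 & A_8>A_7,B_7 & B_8>B_7\\
C_8>A_7 & A_9>A_8,C_8 & B_9>A_8,B_8 & A_{10}>A_9\\
B_{10}>A_9,B_9 & A_{11}>A_{10} & B_{11}>A_{10},B_{10} & A_{12}>A_{11},B_{11}\\
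B_{12}>B_{11}. &&&
\end{array}$$

\begin{lemma}\label{table}
The maximum of $p(S)$ over the order ideals $S\subseteq\Omega$ with $k$ elements is $\sum_{i=1}^kq^{a_i}$.
\end{lemma}

\begin{proof}
For $k\le4$ and for $k\ge23$ there is only one order ideal, and the formula holds. The table lists all the other order ideals by their maximal elements.
$$\begin{array}{r|r|l|l}
k&a_k&\text{best ideals}&\text{remaining ideals}\\ \hline
5&4&\langle A_4\rangle,\ \langle B_4\rangle&\\
6&5&\langle A_5\rangle&\langle A_4,B_4\rangle\\
7&4&\langle A_5,B_4\rangle,\ \langle B_5\rangle&\\
8&6&\langle B_6\rangle&\langle A_5,B_5\rangle\\
9&7&\langle B_7\rangle&\langle A_6\rangle,\ \langle A_5,B_6\rangle\\
10&8&\langle B_8\rangle&\langle A_5,B_7\rangle,\ \langle A_6,B_6\rangle\\
11&5&\langle A_5,B_8\rangle&\langle A_7\rangle,\ \langle A_6,B_7\rangle\\
12&6&\langle A_6,B_8\rangle,\ \langle C_8\rangle&\langle A_7,B_7\rangle\\
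13&7&\langle A_7,B_8\rangle,\ \langle B_7,C_8\rangle,\ \langle A_8\rangle&\\
14&8&\langle A_8,B_8\rangle,\ \langle A_8,C_8\rangle,\ \langle B_8,C_8\rangle&\\
15&9&\langle A_9\rangle,\ \langle B_9\rangle&\langle A_8,B_8,C_8\rangle\\
16&10&\langle A_{10}\rangle&\langle A_9,B_8\rangle,\ \langle B_9,C_8\rangle\\
17&11&\langle A_{11}\rangle&\langle A_{10},B_8\rangle,\ \langle A_9,B_9\rangle\\
18&8&\langle A_{11},B_8\rangle&\langle A_{10},B_9\rangle,\ \langle B_{10}\rangle\\
19&9&\langle A_{11},B_9\rangle&\langle A_{10},B_{10}\rangle\\
20&10&\langle A_{11},B_{10}\rangle,\ \langle B_{11}\rangle&\\
21&12&\langle B_{12}\rangle&\langle A_{11},B_{11}\rangle\\
22&11&\langle A_{11},B_{12}\rangle,\ \langle A_{12}\rangle&
\end{array}$$
For each ideal in the third column, the multiset of values of $\ell$ is $\{a_1,\ldots,a_k\}$. For each ideal in the fourth column, it is obtained from this multiset by lowering some entries. So the ideals in the third column maximize $p$ for every $q$.
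\end{proof}

\end{document}
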